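\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\red}{\twoheadrightarrow}
\newcommand{\der}{\twoheadleftarrow}
\newcommand{\conv}{\leftrightarrow^{*}}
\newcommand{\multi}{\Rightarrow}
\newcommand{\para}{\rightrightarrows}
\newcommand{\hole}{\square}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\T}{\s{T}}
\newcommand{\F}{\s{F}}
\newcommand{\st}{\s{st}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\sand}{\mathbin{\&}}

\title{Universal Rewrite Systems for Direct Definability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
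\maketitle

\begin{abstract}
A rewrite system is directly definable in another if its operators can be
represented by terms in such a way that every rewrite step becomes a reduction.
Combinatory Logic is directly definable in the $\lambda$-calculus, but some
orthogonal systems are not. In Problem~1 of the RTA list of open problems, Klop
asked which systems are, and whether there are systems that are universal for
direct definability.

We settle the question of universality for the principal classes of finite term
rewriting systems. No finite orthogonal system, with or without
$\beta$-reduction, is universal for the orthogonal systems. One trivial overlap
removes the obstacle: a confluent system of twenty rules, among them parallel
conjunction, defines every orthogonal system and reflects both reduction and
conversion. The same holds for the $\lambda$-calculus with lists, boxes, a
conditional and parallel conjunction. The orthogonal constructor systems do have
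an orthogonal universal system. The confluent systems have no consistent one,
whereas the class of all systems has one that reflects reduction. Concerning
Klop's first question, we show that direct definability in the pure
$\lambda$-calculus is undecidable, already for orthogonal systems.
\end{abstract}

\section{Introduction}

The usual translation of Combinatory Logic into the $\lambda$-calculus replaces
$\s S$ and $\s K$ by $\lambda$-terms and leaves everything else in place.
Variables remain variables, contexts remain contexts, and a step at any position
becomes a reduction at the corresponding position. Such a translation is called
a \emph{direct definition}. Its existence does not follow from Turing
completeness: it is well known that some orthogonal systems have no direct
definition in the $\lambda$-calculus. Is there a better host?

The first problem in the RTA list~\cite{DJK}, posed by Klop in 1991, consists of
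two questions:
\begin{quote}\itshape
Which rewrite systems can be directly defined in the $\lambda$-calculus?\\
Are there universal rewrite systems with respect to direct definability?
\end{quote}
The second question is the subject of this paper. We take hosts to be finite,
since otherwise a disjoint union of all the systems to be defined would do.

One might hope that the $\lambda$-calculus lacks only a few orthogonal rules,
such as those of Berry's non-sequential function. For constructor systems this
is correct. For orthogonal systems in general it is not. An orthogonal host has
only finitely many ways to look into a subterm, and we exhibit orthogonal
systems that need arbitrarily many. The host must therefore give up
orthogonality, and it turns out that the single trivial overlap of parallel
conjunction is enough. Table~\ref{tab:results} collects the results.

\begin{table}[h]
\centering
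\begin{tabular}{lll}
\hline
Class of systems & Universal host & Theorem\\
\hline
orthogonal constructor & an orthogonal one exists & \ref{thm:universal}\\
orthogonal & no orthogonal one exists & \ref{thm:none}\\
orthogonal & a weakly orthogonal one exists & \ref{thm:universal}\\
confluent & no consistent one exists & \ref{thm:confluent}\\
all & one exists & \ref{thm:all}\\
\hline
\end{tabular}
\caption{Finite universal hosts for classes of finite term rewriting systems.}
\label{tab:results}
\end{table}

The negative results exclude all direct definitions, however degenerate. The
definitions in the positive results reflect reduction, and those of
Theorem~\ref{thm:universal} reflect conversion as well.

\subsection*{Overview}
Section~\ref{sec:prelims} fixes the notions. In Section~\ref{sec:eval} we
describe the least amount of reduction that exposes a given pattern. This is
used in Section~\ref{sec:none} to rule out orthogonal hosts and to obtain the
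undecidability result. It is used again in Section~\ref{sec:universal}, where we
construct the two confluent hosts. Section~\ref{sec:beyond} treats confluent
systems and arbitrary systems, and Section~\ref{sec:conclusion} lists some
remaining questions.

\subsection*{Related Work}
Earlier work concentrates on the $\lambda$-calculus as a host. Berarducci and
B\"ohm~\cite{BB} represent a class of constructor systems, the canonical ones.
Closest to Klop's first question is the work of Byun, Kennaway, van Oostrom and
de Vries~\cite{BKOV}. They characterise the forward-branching systems as those
with a translation that is uniform in the right-hand sides.
Corollary~\ref{cor:undecidable} shows that without such uniformity there is no
decidable characterisation. O'Donnell~\cite{OD} investigates universal
equational languages for a different notion of simulation, and already proposes
to add a parallel combinator to $\s S$ and $\s K$. Pigozzi~\cite{Pig} studies
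universality for equational theories, where reduction plays no role.

Several of our tools are known. Parallel connectives as a remedy for
sequentiality are familiar from Plotkin~\cite{Plo}. Stability is due to
Berry~\cite{Ber}. The results of Section~\ref{sec:eval} are forms of the theory
of needed reduction and stability in rewriting~\cite{HL,Mid,Mel}; we prove the
versions that we use. Marking a defined symbol as data once no rule applies to
it is the idea of Thatte's transformation~\cite{Tha}. Our treatment of
constructor systems is a counterpart of the fact that one variant of Berry's
function defines all stable first-order Boolean functions in PCF~\cite{PP}.

\section{Preliminaries}\label{sec:prelims}

Our general references are \cite{Ter} for rewriting and \cite{Bar} for the
$\lambda$-calculus. We write $\to$ for a step, $\red$ for reduction, $\conv$ for
conversion and $\equiv$ for syntactic identity. Substitution avoids capture.

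\begin{defi}
A \emph{TRS} consists of a first-order signature and a set of rules $l\to r$,
where $l$ is not a variable and contains all variables of $r$. A
\emph{$\lambda$-TRS} has in addition application, abstraction and the
$\beta$-rule. Its other rules may use application on both sides and abstraction
on the right, and all free variables of $r$ must occur in $l$. A \emph{system}
is a TRS or a $\lambda$-TRS. Signatures and sets of rules are finite unless
stated otherwise. A system is \emph{consistent} if distinct variables are not
convertible.
\end{defi}

\begin{defi}\label{def:direct}
An \emph{interpretation} of a TRS $R$ in a system $U$ assigns to every $n$-ary
symbol $f$ of $R$ a $U$-term $f^*(x_1,\dots,x_n)$ whose free variables are among
those displayed. It is extended to terms by $x^*\equiv x$ and
$f(t_1,\dots,t_n)^*\equiv f^*(t_1^*,\dots,t_n^*)$.
\begin{enumerate}
\item It is a \emph{direct definition} if $l^*\red r^*$ for all rules $l\to r$
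      of $R$.
\item It \emph{reflects reduction} if $s^*\red t^*$ implies $s\red t$, and it
      \emph{reflects conversion} if $s^*\conv t^*$ implies $s\conv t$.
\item A direct definition is \emph{faithful} if it reflects both.
\end{enumerate}
We call $U$ \emph{universal} for a class of TRSs if all members of the class
have a direct definition in $U$.
\end{defi}

Condition (1) says precisely that $s\to t$ implies $s^*\red t^*$ for all terms,
open or closed. Representing $f$ by a closed $\lambda$-term $F$ is the special
case $f^*(\vec x)\equiv F\vec x$.

\begin{exa}
If no right-hand side of $R$ is a variable, then sending every symbol to
$\Omega$ is a direct definition in the $\lambda$-calculus. Positive results are
therefore of interest only together with some reflection property.
\end{exa}

In the next definition we regard application as a binary symbol and abstraction
as a unary symbol $\lambda$. Thus every term is a variable or has the form
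$h(M_1,\dots,M_n)$.

\begin{defi}
A \emph{pattern} is a term built from symbols and the hole $\hole$. Every term
\emph{matches} $\hole$, and $h(\vec M)$ matches $h(\vec P)$ if each $M_i$
matches $P_i$. Two patterns are \emph{compatible} if some term matches both.

A \emph{rule pattern} is a left-hand side with its variables replaced by holes.
The pattern of $\beta$ is $(\lambda\hole)\hole$. An \emph{inner pattern} is a
proper subterm, other than $\hole$, of a rule pattern.

A system is \emph{orthogonal} if it is left-linear, the patterns of distinct
rules are incompatible, and no rule pattern is compatible with an inner pattern.
A TRS is a \emph{constructor system} if no root symbol of a rule pattern occurs
in an inner pattern.
\end{defi}

Two patterns are incompatible exactly if they have a \emph{clash}, that is, a
position where they carry different symbols, neither of which is $\hole$.

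We write $M\multi N$ for a multi-step, the complete development of a set of
redexes of $M$. The following standard facts will be used; see
\cite{Klo,Ter,OR}.
\begin{enumerate}
\item[(F1)] Orthogonal systems, finite or not, are confluent. So are
  \emph{weakly orthogonal} systems, the left-linear systems all of whose
  critical pairs are trivial.
\item[(F2)] In an orthogonal system the developments of a set of redexes have
  bounded length, and all complete ones end in the same term.
\item[(F3)] In an orthogonal system, if multi-steps are applied to the subterms
  in the holes of the pattern of a redex, then the old and the new contractum
  are related by a multi-step.
\item[(F4)] Let $\to_1$ and $\to_2$ be confluent, and let every peak
  $N\leftarrow_1M\to_2M'$ be joinable as $N\to_2N'\leftarrow_1^{=}M'$. Then
  ${\to_1}\cup{\to_2}$ is confluent (Hindley--Rosen).
\end{enumerate}

\section{Evaluation to a Goal}\label{sec:eval}

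Throughout this section we work in a fixed orthogonal system.

\begin{defi}
A term \emph{reaches} a pattern if one of its reducts matches it. A term
$h(\vec M)$ \emph{enables} a rule with pattern $h(\vec L)$ if each $M_i$ reaches
$L_i$. A term is \emph{stable} if it enables no rule. In particular, variables
are stable.
\end{defi}

\begin{lem}\label{lem:rigid}
Let each of $P,Q$ be an inner pattern or $\hole$.
\begin{enumerate}
\item If $M$ matches $P$, then all redexes of $M$ lie in the holes of $P$, and
      all reducts of $M$ match~$P$.
\item If $M$ reaches $P$ and $M\conv M'$, then $M'$ reaches $P$. If $M$ reaches
      both $P$ and $Q$, then $P$ and $Q$ are compatible.
\item A term enables at most one rule. If $h(\vec P)$ is an inner pattern and
      each $M_i$ reaches $P_i$, then $h(\vec M)$ is stable.
\item If $M_i\conv M_i'$ for all $i$, then $h(\vec M)$ and $h(\vec M')$ enable
      the same rules. The reducts of a stable term are stable and are obtained
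      by reducing its arguments.
\end{enumerate}
\end{lem}
\begin{proof}
Every subterm of $P$ other than $\hole$ is an inner pattern, and so is
incompatible with all rule patterns. This gives (1), and (2) follows by
confluence. If (3) failed, then (2), applied to the arguments, would make a rule
pattern compatible with the pattern of another rule or with an inner pattern.
Item (4) follows from (2) and the fact that a redex enables its rule.
\end{proof}

\begin{defi}
A \emph{goal} is $\hole$, an inner pattern, or the extra sign $\st$. A term
\emph{meets} a pattern if it matches it, and meets $\st$ if it is stable. For
goals $P$ the relation $M\Downarrow_PN$ is defined inductively as follows.
\begin{enumerate}
\item[(E1)] $M\Downarrow_\hole M$ for all $M$, and $M\Downarrow_\st M$ for
  stable $M$.
\item[(E2)] $h(\vec M)\Downarrow_{h(\vec P)}h(\vec N)$ if
  $M_i\Downarrow_{P_i}N_i$ for all $i$.
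\item[(E3)] $h(\vec M)\Downarrow_PN$ if $P\neq\hole$ and there is a rule pattern
  $h(\vec L)$ such that $M_i\Downarrow_{L_i}N_i$ for all $i$ and
  $C\Downarrow_PN$, where $C$ is the contractum of the redex $h(\vec N)$.
\end{enumerate}
\end{defi}

By induction, $M\Downarrow_PN$ implies that $M\red N$ and that $N$ meets $P$.
Also, if $M$ meets $P$ then $M\Downarrow_PM$. The next proposition says that
evaluation finds the least reduct that meets the goal.

\begin{prop}\label{prop:least}
Let $P$ be a goal.
\begin{enumerate}
\item There is at most one $N$ with $M\Downarrow_PN$.
\item If $M\red N'$ and $N'$ meets $P$, then $M\Downarrow_PN$ for some $N$ with
      $N\red N'$.
\end{enumerate}
\end{prop}
\begin{proof}
Both items are trivial for $P=\hole$. For other goals, (E1) and (E2) apply only
to stable terms, and (E3) applies only with the unique rule that $M$ enables, by
Lemma~\ref{lem:rigid}(3). So $M$ and $P$ determine the last clause of a
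derivation, and (1) follows by induction.

For (2) we start from $N'\Downarrow_PN'$ and go backwards along the reduction,
using the following claim:
\[
  M\multi M'\ \text{ and }\ M'\Downarrow_PN'
  \quad\Longrightarrow\quad
  M\Downarrow_PN\ \text{ and }\ N\multi N'\ \text{ for some }N.
\]
Let $\mathcal U$ be the set of redexes developed in $M\multi M'$. We use
induction on the derivation of $M'\Downarrow_PN'$, with a subsidiary induction
on the maximal length of a development of $\mathcal U$. If $P=\hole$ or $M$ is a
variable, there is nothing to prove.

Suppose the root of $M$ belongs to $\mathcal U$, and let $C$ be its contractum.
By (F2), $C\multi M'$ develops the residuals of $\mathcal U$, whose maximal
development is shorter. Hence $C\Downarrow_PN\multi N'$. The arguments of $M$
already match the arguments of the rule pattern, so (E3) gives
$M\Downarrow_PN$.

Otherwise $M\equiv h(\vec M)$ and $M'\equiv h(\vec M')$ with $M_i\multi M_i'$.
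If the last clause is (E1), then $M$ is stable by Lemma~\ref{lem:rigid}(4), and
we take $N\equiv M$. In the other two cases the derivation has premises
$M_i'\Downarrow_{K_i}N_i'$, and by induction
$M_i\Downarrow_{K_i}N_i\multi N_i'$. For (E2) we take $N\equiv h(\vec N)$. For
(E3), the multi-steps $N_i\multi N_i'$ take place in the holes of $K_i$ by
Lemma~\ref{lem:rigid}(1). By (F3) the contracta $C$ of $h(\vec N)$ and $C'$ of
$h(\vec N')$ satisfy $C\multi C'$. We apply the induction hypothesis to the
premise $C'\Downarrow_PN'$ and conclude with (E3).
\end{proof}

We write $M\dn$ for the term $N$ with $M\Downarrow_\st N$, if there is one.

\begin{cor}\label{cor:down}
$M\dn$ exists if and only if $M$ has a stable reduct. Every stable reduct of $M$
is obtained from $M\dn$ by reducing arguments. If $M\red M'$, then $M\dn$ exists
if and only if $M'\dn$ does.
\end{cor}
\begin{proof}
Combine Proposition~\ref{prop:least} with Lemma~\ref{lem:rigid}(4) and
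confluence.
\end{proof}

The second property of evaluation is that a pattern cannot be reached for two
independent reasons.

\begin{prop}\label{prop:stability}
Let $A$ be a closed term, $x_1,x_2$ distinct variables, and $P$ an inner
pattern. If $M[x_1:=A]$ and $M[x_2:=A]$ both reach $P$, then $M$ reaches $P$.
\end{prop}
\begin{proof}
Put $\theta_j=[x_j:=A]$, and note that $\theta_1\theta_2=\theta_2\theta_1$. By
Proposition~\ref{prop:least} it suffices to prove the following, where $P$ is an
inner pattern or $\hole$:
\[
  M\theta_1\Downarrow_PN^1\ \text{ and }\ M\theta_2\Downarrow_PN^2
  \quad\Longrightarrow\quad
  M\Downarrow_PN\ \text{ with }\ N\theta_1\equiv N^1,\ N\theta_2\equiv N^2 .
\]
We use induction on the first derivation. For $P=\hole$ take $N\equiv M$. Let
$P\neq\hole$. Then $M$ is not a variable, for otherwise one of $M\theta_1$,
$M\theta_2$ would be a variable, and a variable does not reach~$P$. So
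$M\equiv h(\vec M)$.

The two derivations evaluate the arguments to the patterns $\vec K^1$ and
$\vec K^2$, where each $h(\vec K^j)$ is either $P$ or a rule pattern. The term
$M_i\theta_1\theta_2$ reaches both $K_i^1$ and $K_i^2$. By
Lemma~\ref{lem:rigid}(2), $h(\vec K^1)$ and $h(\vec K^2)$ are compatible. By
orthogonality, either both derivations end with (E2), or both end with (E3) for
the same rule.

The induction hypothesis gives terms $N_i$ with $M_i\Downarrow_{K_i^1}N_i$ such
that $N_i\theta_j$ is the result for the $i$-th argument in the $j$-th
derivation. In case (E2) we take $N\equiv h(\vec N)$. In case (E3), let $C$ be
the contractum of $h(\vec N)$. The last premises of the two derivations are
$C\theta_j\Downarrow_PN^j$, and the induction hypothesis applies to them.
\end{proof}

\section{No Orthogonal System Is Universal}\label{sec:none}

\begin{defi}
The TRS $R_n$ has constants $a,b$, a symbol $f$ of arity $n+2$, unary symbols
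$g_1,\dots,g_n$, and the rules
\begin{align*}
  f(b,\dots,b,y,z)&\to y,\\
  g_i\bigl(f(x_1,\dots,x_{i-1},a,x_{i+1},\dots,x_n,y,z)\bigr)&\to z
  \qquad(1\le i\le n).
\end{align*}
\end{defi}

This system is terminating, and it is orthogonal because $a$ and $b$ clash. We
first look informally at what goes wrong in the $\lambda$-calculus.

\begin{exa}
Consider a direct definition of $R_n$ in the $\lambda$-calculus. To obtain $z$
from an $f$-term, $g_i^*$ has to interact with it, unless the $f$-term reduces
to $z$ by itself. Interaction requires the $f$-term to become an abstraction,
and it must do so as soon as its $i$-th argument is $a^*$. If this happens for
two different $i$, then the $f$-term becomes an abstraction whatever its
arguments are. But then it can never reduce to the variable $y$.
\end{exa}

In a general host the inner patterns take the place of the abstraction.

\begin{thm}\label{thm:none}
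Let $U$ be an orthogonal TRS or $\lambda$-TRS with $k$ inner patterns. Then
$R_{k+2}$ has no direct definition in $U$. Hence no finite orthogonal system is
universal for the orthogonal TRSs.
\end{thm}
\begin{proof}
Suppose there is a direct definition, and put $n=k+2$. Extend $U$ by a fresh
constant $c$, a fresh unary symbol $d$ and the rule $d(c)\to c$. The extension,
in which we work from now on, is orthogonal. It has $k+1$ inner patterns, the
new one being $c$. Put
\[
  M\equiv f^*(x_1,\dots,x_n,y,c),\qquad M_i\equiv M[x_i:=a^*].
\]
The terms $a^*$ and $b^*$ are closed, and the rules of $R_n$ give
\begin{equation}\label{eq:two}
  M[x_1:=b^*,\dots,x_n:=b^*]\red y,\qquad g_i^*(M_i)\red c\quad(1\le i\le n).
\end{equation}

We claim that each $M_i$ reaches an inner pattern. Suppose $M_i$ does not. Then
every reduct of $g_i^*(M_i)$ has the form $H[u_1:=N_1,\dots,u_m:=N_m]$, where
$c$ does not occur in $H$, each variable $u_j$ occurs once in $H$, and each
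$N_j$ is a reduct of $M_i$. Indeed, this holds initially, and it is preserved by
steps inside the $N_j$. Any other step is rooted at a symbol of $H$. Its pattern
cannot contain the root of an $N_j$, since that $N_j$ would then match an inner
pattern. By left-linearity the step is therefore an instance of a step
$H\to H'$. The term $H'$ does not contain $c$, and it remains to rename the
copies of the $u_j$ apart. Now $c$ is not of the stated form: it does not occur
in $H$, and no $N_j$ is $c$, because $c$ is an inner pattern. This contradicts
\eqref{eq:two} and proves the claim.

There are $k+2$ terms $M_i$ and $k+1$ inner patterns. So for some $i\neq j$ the
terms $M_i$ and $M_j$ reach the same inner pattern $P$. By
Proposition~\ref{prop:stability}, $M$ reaches $P$, and hence so do all its
instances. By \eqref{eq:two} and Lemma~\ref{lem:rigid}(2) the variable $y$
reaches $P$, which is impossible.
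\end{proof}

\begin{rem}
The right-hand sides of $R_n$ are variables and $U$ is confluent. Hence there is
not even an interpretation of $R_{k+2}$ with $l^*\conv r^*$ for all rules.
\end{rem}

The pure $\lambda$-calculus has the single inner pattern $\lambda\hole$, so it
does not define $R_3$. This has a consequence for Klop's first question.

\begin{cor}\label{cor:undecidable}
It is undecidable whether an orthogonal TRS has a direct definition in the pure
$\lambda$-calculus.
\end{cor}
\begin{proof}
Let $A,B\subseteq\mathbb N$ be disjoint, recursively enumerable and recursively
inseparable. Partial recursive functions are representable in Combinatory Logic.
So from $e$ we can compute a closed combinatory term $C_e$ with $C_eyz\red y$ if
$e\in A$ and $C_eyz\red z$ if $e\in B$. Let $Q_e$ be the union of Combinatory
Logic and $R_3$, with the right-hand side $z$ of the three $g_i$-rules replaced
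by $C_eyz$. This is an orthogonal TRS.

If $e\in A$, we obtain a direct definition by interpreting Combinatory Logic as
usual and putting $a^*\equiv b^*\equiv\s I$, $g_i^*(x)\equiv\s Ix$ and
$f^*(\vec x,y,z)\equiv C_e^*yz$. If $e\in B$, a direct definition of $Q_e$ would
restrict to one of $R_3$, contrary to Theorem~\ref{thm:none}. A decision
procedure would thus separate $A$ from~$B$.
\end{proof}

\section{Two Confluent Universal Systems}\label{sec:universal}

Our hosts are built on a small language of data.

\begin{defi}
The TRS $\Delta$ has the constructors $\T$, $\F$, $\s{box}$ and an infix `$:$',
which associates to the right. Its rules are
\begin{gather*}
  \s{if}(\T,x,y)\to x,\qquad \s{if}(\F,x,y)\to y,\\
  \s{hd}(x:y)\to x,\qquad \s{tl}(x:y)\to y,\qquad \s{unbox}(\s{box}(x))\to x .
\end{gather*}
The TRS $\Delta_\wedge$ extends $\Delta$ with parallel conjunction:
\[
  \T\wedge\T\to\T,\qquad \F\wedge x\to\F,\qquad x\wedge\F\to\F .
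\]
The TRS $\Delta_{\s G}$ extends $\Delta$ with a variant of Berry's function,
where $\vec y=y_1,y_2,y_3,y_4$:
\begin{align*}
  \s G(x,\F,\T,\vec y)&\to y_1, & \s G(\T,x,\F,\vec y)&\to y_2,\\
  \s G(\F,\T,x,\vec y)&\to y_3, & \s G(\F,\F,\F,\vec y)&\to y_4 .
\end{align*}
\end{defi}

Below, $\Gamma$ stands for $\Delta_\wedge$ or $\Delta_{\s G}$. What $\Gamma$
still lacks is recursion, and we supply it in three ways.

\begin{defi}\mbox{}
\begin{enumerate}
\item Let $\varphi$ be a new unary symbol. A \emph{body} is a term $B(x)$ over
  $\varphi$ and the symbols of $\Gamma$, with no variable other than $x$. The
  TRS $\Gamma[B]$ is $\Gamma$ with the rule $\varphi(x)\to B(x)$.
\item $\lambda\Gamma$ is the $\lambda$-TRS with the rules of $\Gamma$.
\item The TRS $\s E\Gamma$ has the symbols of $\Gamma$, symbols $\s{call}$ and
  $\s{ev}$, a constant $\s v$, and a constructor $\bar h$ of the same arity as
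  $h$ for $h=\varphi$ and for every symbol $h$ of $\Gamma$. Its rules are those
  of $\Gamma$ and the following, where $h$ ranges over the symbols of $\Gamma$:
  \begin{align*}
    \s{call}(p,x)&\to\s{ev}(p,p,x),\\
    \s{ev}(p,\s v,x)&\to x,\\
    \s{ev}(p,\bar\varphi(u),x)&\to\s{call}(p,\s{ev}(p,u,x)),\\
    \s{ev}(p,\bar h(u_1,\dots,u_n),x)&\to
       h(\s{ev}(p,u_1,x),\dots,\s{ev}(p,u_n,x)).
  \end{align*}
\end{enumerate}
\end{defi}

For $\Gamma=\Delta_{\s G}$ these three systems are orthogonal. For
$\Gamma=\Delta_\wedge$ their only overlap is the trivial one at $\F\wedge\F$. So
all of them are confluent. The system $\s E\Delta_\wedge$ has twenty rules.

\begin{thm}\label{thm:universal}\mbox{}
\begin{enumerate}
\item Every orthogonal TRS has a faithful direct definition in
      $\s E\Delta_\wedge$ and in $\lambda\Delta_\wedge$.
\item Every orthogonal constructor system has a faithful direct definition in
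      the orthogonal systems $\s E\Delta_{\s G}$ and $\lambda\Delta_{\s G}$.
\end{enumerate}
\end{thm}

Faithful direct definitions compose. So the theorem follows from
Proposition~\ref{prop:scheme}, which defines the given TRS in some $\Gamma[B]$,
and Proposition~\ref{prop:recursion}, which defines every $\Gamma[B]$ in
$\s E\Gamma$ and in $\lambda\Gamma$.

\subsection{The Translation}

Let $R$ be an orthogonal TRS with symbols $f_1,\dots,f_m$ and rules
$l_j\to r_j$ for $1\le j\le k$. We treat two cases together. In the
\emph{parallel case}, $\Gamma=\Delta_\wedge$. In the \emph{constructor case},
$R$ is a constructor system and $\Gamma=\Delta_{\s G}$.

For an $n$-ary symbol $f$ of $R$ put
\[
  \s{cell}_f(x_1,\dots,x_n)\equiv b_1:\dots:b_m:x_1:\dots:x_n:\F,
  \qquad
  f^*(\vec x)\equiv\varphi(\s{cell}_f(\vec x)),
\]
where $b_i$ is $\T$ if $f=f_i$ and $\F$ otherwise. Cells are read by the terms
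\[
  \s{is}_{f_i}(x)\equiv\s{hd}(\s{tl}^{i-1}(x)),\qquad
  \s{arg}_i(x)\equiv\s{hd}(\s{tl}^{m+i-1}(x)).
\]
For positions we put $\s{at}_\varepsilon(x)\equiv x$ and
$\s{at}_{pi}(x)\equiv\s{unbox}(\s{arg}_i(\s{at}_p(x)))$.

Let $\Pi_j$ be the set of non-variable positions of $l_j$, and let $l_j(p)$ be
the symbol at $p\in\Pi_j$. Define
\[
  e_{j,p}(x)\equiv\s{is}_{l_j(p)}(\s{at}_p(x)).
\]
If the variable $y$ occurs in $l_j$ at position $pi$, put
$\s{get}_{j,y}(x)\equiv\s{arg}_i(\s{at}_p(x))$. Let $\rho_j(x)$ be $r_j^*$ with
every variable $y$ replaced by $\s{get}_{j,y}(x)$. The body is
\[
  B(x)\equiv\s{if}\bigl(\tau_1(x),\rho_1(x),\ \dots\
     \s{if}\bigl(\tau_k(x),\rho_k(x),\s{box}(x)\bigr)\dots\bigr).
\]
Thus $\varphi$ tries the rules in turn. Only when all of them have failed does
it release the cell, in a box, for inspection from above. It remains to define
the tests $\tau_j$.

In the parallel case, $\tau_j$ is the $\wedge$-conjunction of the $e_{j,p}$ with
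$p\in\Pi_j$.

In the constructor case we abbreviate $\s{if}(M,N,\F)$ by $M\sand N$,
associating to the right. For $i\neq j$ choose a shortest clash $p$ of the
patterns of $l_i$ and $l_j$. Let $d_{i,j}$ be the $\sand$-conjunction of the
$e_{i,q}$, where $q$ runs through the prefixes of $p$, up to $p$ itself, in
order of length. For a non-empty set $I$ of rule indices and a map
$\chi\colon I\to\{\T,\F\}$ we define a term $w_{I,\chi}(x)$ by recursion on the
size of $I$. Write $\chi_j$ for the map that is $\T$ at $j$ only, and restrict
maps tacitly. Then
\begin{align*}
  w_{\{i\},\chi}&\equiv\chi(i),\\
  w_{\{i,j\},\chi}&\equiv\s{if}(d_{i,j},\chi(i),\chi(j))\qquad(i<j),\\
  w_{I,\chi}&\equiv\s G\bigl(
     w_{I-i_1,\chi_{i_2}},\,w_{I-i_2,\chi_{i_3}},\,w_{I-i_3,\chi_{i_1}},\,
     \chi(i_1),\chi(i_2),\chi(i_3),\,w_{I-i_1,\chi}\bigr),
\end{align*}
where $i_1,i_2,i_3$ are the three least elements of $I$. These terms have the
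following property.
\begin{quote}
$(\dagger)$\quad If $i\in I$, and for all $j\neq i$ the term $d_{i,j}$ yields
$\T$ and $d_{j,i}$ yields $\F$, then $w_{I,\chi}$ yields $\chi(i)$.
\end{quote}
Indeed, by induction the first three arguments of $\s G$ yield $(?,\F,\T)$,
$(\T,?,\F)$, $(\F,\T,?)$ or $(\F,\F,\F)$, according as $i$ is $i_1$, $i_2$,
$i_3$ or none of them. For now `yields' means `reduces to'; later it will also
mean `has the value'. Finally, with $\Pi_j=\{p_1,\dots,p_n\}$ in order of
length, we put
\[
  \tau_j\equiv e_{j,\varepsilon}\sand w_{\{1,\dots,k\},\chi_j}\sand
     e_{j,p_1}\sand\dots\sand e_{j,p_n}.
\]

\begin{lem}\label{lem:simulation}
In $\Gamma[B]$ we have $l_i^*\red r_i^*$ for all $i$.
\end{lem}
\begin{proof}
For $t\equiv g(\vec t)$ write $\hat t\equiv\s{cell}_g(\vec t^{\,*})$, so that
$t^*\equiv\varphi(\hat t)\to B(\hat t)$. Call $t$ \emph{readable} if
$t^*\red\s{box}(\hat t)$. If all non-variable proper subterms of $t$ are
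readable, then induction on $p$ gives
\begin{equation}\label{eq:at}
  \s{at}_p(\hat t)\red\widehat{t|_p}
  \qquad\text{for all non-variable positions $p$ of $t$.}
\end{equation}

We show by induction that every non-variable proper subterm $t$ of a left-hand
side is readable. It suffices that $\tau_j(\hat t)\red\F$ for all $j$. By
orthogonality the patterns of $t$ and $l_j$ have a clash $p$, and
\eqref{eq:at} gives $e_{j,p}(\hat t)\red\F$. In the parallel case this is
enough. In the constructor case we can take $p=\varepsilon$, and
$e_{j,\varepsilon}$ is the first conjunct of $\tau_j$.

Hence \eqref{eq:at} holds for $t\equiv l_i$. So all $e_{i,p}(\hat l_i)$ reduce
to $\T$, and for $j\neq i$ the term $e_{j,p}(\hat l_i)$ reduces to $\F$ at every
clash $p$ and to $\T$ at the proper prefixes of a shortest one. It follows that
$\tau_i(\hat l_i)\red\T$ and $\tau_j(\hat l_i)\red\F$ for $j\neq i$; in the
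constructor case we use $(\dagger)$. Therefore $l_i^*\red\rho_i(\hat l_i)$. By
\eqref{eq:at} again, $\s{get}_{i,y}(\hat l_i)\red y$, and so
$\rho_i(\hat l_i)\red r_i^*$.
\end{proof}

\subsection{Faithfulness}

A reduct of $s^*$ may contain many half-finished tests, on copies of arguments
that have been reduced in different ways. We avoid describing these terms by
evaluating them in a preordered algebra that contains the terms of $R$.

\begin{defi}
Let $D$ be the set freely generated by a pairing operation `$:$' from the terms
of $R$ and three further elements $\T$, $\F$, $\top$. Let $\succeq$ be the least
preorder on $D$ for which pairing is monotone, $\top$ is a greatest element, and
$s\succeq t$ whenever $s\red t$ in $R$. For an $R$-term $t\equiv f(\vec t)$ let
$\langle t\rangle$ be the element $\s{cell}_f(\vec t)$ of $D$. The \emph{blank
cell} is $\F:\dots:\F$, with $m+1$ occurrences of $\F$.

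The symbols $\T$, $\F$ and `$:$' denote themselves. The other symbols of
$\Gamma[B]$ denote the following operations, whose value is $\top$ in all cases
not listed.
\begin{itemize}
\item $\s{if}(\T,d,e)=d$, $\s{if}(\F,d,e)=e$, $\s{hd}(d:e)=d$ and
      $\s{tl}(d:e)=e$.
\item $\T\wedge\T=\T$ and $\F\wedge d=d\wedge\F=\F$.
\item If $d_1,d_2,d_3\in\{\T,\F\}$, then $\s G(d_1,d_2,d_3,\vec e)$ is the $e_i$
      selected by the rules for $\s G$. In the one remaining case,
      $d_1=d_2=d_3=\T$, it is $e_4$.
\item $\varphi(\langle t\rangle)=t$. If $t$ is stable, also
      $\s{box}(\langle t\rangle)=t$.
\item For an $R$-term $t$, $\s{unbox}(t)$ is $\langle t\dn\rangle$ if $t\dn$
      exists and is not a variable, and is the blank cell otherwise.
\end{itemize}
Here stability and $t\dn$ refer to $R$.
\end{defi}

Below an $R$-term lie exactly its reducts, below a truth value only itself, and
below a pair exactly the pairs with lower components. For each operation the
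listed arguments therefore form a downward closed set, on which the operation is
monotone. For $\s{box}$ this uses Lemma~\ref{lem:rigid}(4), and for $\s{unbox}$
it uses Corollary~\ref{cor:down}. Hence all operations are monotone on $D$.

\begin{lem}\label{lem:model}
For every rule of $\Gamma[B]$ and every valuation in $D$, the value of the
left-hand side is $\succeq$ the value of the right-hand side.
\end{lem}
\begin{proof}
We may assume that the left-hand side does not have the value $\top$. For the
rules of $\Gamma$ the two values are then equal; for $\s{unbox}$ note that
$t\dn\equiv t$ if $t$ is stable. It remains to show
$t\succeq B(\langle t\rangle)$ for non-variable $t$. In the rest of the proof
all terms are evaluated at $x=\langle t\rangle$.

Put $t_\varepsilon\equiv t$. If $t_p\equiv g(\vec u)$ and $u_i\dn$ exists, put
$t_{pi}\equiv u_i\dn$. Call $p\in\Pi_j$ \emph{good for $j$} if $t_p$ exists and
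has the root symbol $l_j(p)$. Suppose that all proper prefixes of $p\in\Pi_j$
are good for $j$. By induction on $p$, the value of $\s{at}_p$ is
$\langle t_p\rangle$, or the blank cell if $t_p$ is undefined or a variable. So
$e_{j,p}$ has the value $\T$ if $p$ is good for $j$, and $\F$ otherwise.

Next, $t$ enables the $j$-th rule if and only if all of $\Pi_j$ is good for $j$.
Suppose first that $t$ enables it. We show by induction on $p\in\Pi_j$ that
$t_p$ exists and becomes an instance of $l_j|_p$ by reducing arguments. For
$p=\varepsilon$ this is the assumption. If it holds for $p$, and $pi\in\Pi_j$,
then the $i$-th argument of $t_p$ reduces to an instance of $l_j|_{pi}$. This
instance is stable by Lemma~\ref{lem:rigid}(3), so Corollary~\ref{cor:down}
gives the claim for $pi$. Conversely, suppose that all of $\Pi_j$ is good for
$j$. Then the value $\sigma(y)$ of $\s{get}_{j,y}$ is an $R$-term, namely the
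corresponding argument of some $t_p$. By induction from the leaves of $l_j$,
each $t_p$ becomes $(l_j|_p)\sigma$ by reducing arguments. In particular $t$
enables the rule, and $t\red l_j\sigma$.

It follows that $\tau_j$ has the value $\T$ if $t$ enables the $j$-th rule, and
$\F$ otherwise. In the parallel case, a shortest position that is not good
supplies a conjunct with value $\F$. In the constructor case, a
$\sand$-conjunction over a prefix-closed set of positions, in order of length,
has the value $\T$ if all of them are good and $\F$ otherwise. So all $d_{i,j}$,
and hence all $w_{I,\chi}$, have values in $\{\T,\F\}$. Thus $\tau_j$ has the
value $\F$ if the rule is not enabled. If it is enabled, $(\dagger)$ gives
$w_{\{1,\dots,k\},\chi_j}$ the value $\T$, and then $\tau_j$ has the value $\T$.

If $t$ enables the $j$-th rule, it enables no other. The value of $B$ is then
that of $\rho_j$, which is $r_j\sigma$, and
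$t\red l_j\sigma\to r_j\sigma$. If $t$ enables no rule, it is stable, and the
value of $B$ is $\s{box}(\langle t\rangle)=t$.
\end{proof}

\begin{prop}\label{prop:scheme}
The interpretation of $R$ in $\Gamma[B]$ is a faithful direct definition.
\end{prop}
\begin{proof}
It is a direct definition by Lemma~\ref{lem:simulation}. Let $\val M$ be the
value of $M$ when every variable denotes itself, as a term of $R$. Then
$\val{s^*}=s$. By Lemma~\ref{lem:model} and monotonicity, $M\red N$ implies
$\val M\succeq\val N$. Hence $s^*\red t^*$ implies $s\red t$. If
$s^*\conv t^*$, confluence gives $s^*\red N\der t^*$. Then $\val N$ lies below
both $s$ and $t$, and so it is a common reduct of $s$ and~$t$.
\end{proof}

\subsection{Eliminating the Recursion Equation}

\begin{prop}\label{prop:recursion}
For every body $B$, the TRS $\Gamma[B]$ has a faithful direct definition in
$\s E\Gamma$ and in $\lambda\Gamma$.
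\end{prop}
\begin{proof}
In both hosts the symbols of $\Gamma$ are interpreted by themselves. In each
case we give a set of host terms that contains all $s^*$ and is closed under
reduction, and a map $|\cdot|$ from this set to terms of $\Gamma[B]$, such that
\[
  |s^*|\equiv s,\qquad\text{and}\qquad M\to N\ \text{ implies }\ |M|\red|N| .
\]
Reflection of reduction is then immediate, and reflection of conversion follows
from confluence of the host.

\emph{The host $\s E\Gamma$.} For a body $C$ let $\bar C$ be the closed normal
form obtained by replacing $x$ by $\s v$ and every symbol $h$ by $\bar h$. Put
$\varphi^*(x)\equiv\s{call}(\bar B,x)$. Induction on $C$ gives
$\s{ev}(\bar B,\bar C,x)\red C^*$, and hence $\varphi^*(x)\red B^*$. We take the
terms
\[
  M::=y\mid h(M,\dots,M)\mid\s{call}(\bar B,M)\mid\s{ev}(\bar B,\bar C,M),
\]
where $h$ is a symbol of $\Gamma$ and $C$ is a body. The map $|\cdot|$ fixes
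variables, commutes with each $h$, and satisfies
\[
  |\s{call}(\bar B,M)|\equiv\varphi(|M|),\qquad
  |\s{ev}(\bar B,\bar C,M)|\equiv C(|M|).
\]
A $\Gamma$-redex and its contractum are mapped to a $\Gamma$-step. A
$\s{call}$-redex and its contractum are mapped to a $\varphi$-step. An
$\s{ev}$-redex has the same image as its contractum. In a context, each of these
gives a reduction.

\emph{The host $\lambda\Gamma$.} For a body $C$ and a term $N$ let $C\{N\}$ be
$C$ with every $\varphi(\cdots)$ replaced by the application $N(\cdots)$. Put
$W_C\equiv\lambda wx.\,C\{ww\}$ and $\varphi^*(x)\equiv W_BW_B\,x$. Two
$\beta$-steps give $\varphi^*(x)\red B^*$. The reducts of $W_B$ are the terms
$W_C$ with $C$ a $\Gamma$-reduct of $B$. With $C,C'$ ranging over these reducts,
we take the terms
\[
  M::=y\mid h(M,\dots,M)\mid W_CW_{C'}M\mid(\lambda y.M)M .
\]
The map $|\cdot|$ fixes variables, commutes with each $h$, and satisfies
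\[
  |W_CW_{C'}M|\equiv\varphi(|M|),\qquad
  |(\lambda y.M)N|\equiv|M|[y:=|N|].
\]
The set is closed under substitution, and $|\cdot|$ commutes with substitution.
Steps inside $W_C$ or $W_{C'}$, and contractions of redexes $(\lambda y.M)N$, do
not change the image. Other $\Gamma$-steps give $\Gamma$-reductions. The
remaining kind of step is
\[
  W_CW_{C'}M\to(\lambda x.\,C\{W_{C'}W_{C'}\})M,
\]
and its image is the reduction $\varphi(|M|)\to B(|M|)\red C(|M|)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:universal}.

\section{Beyond Orthogonal Systems}\label{sec:beyond}

\subsection{Confluent Systems}

The hosts of Theorem~\ref{thm:universal} are confluent, so one may ask whether
some confluent host serves all confluent systems. Here the obstacle comes from
recursion theory.

\begin{thm}\label{thm:confluent}
No consistent finite system is universal for the confluent TRSs.
\end{thm}
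\begin{proof}
Fix a finitely presented semigroup with undecidable word problem~\cite{Pos}.
Regard its generators as unary symbols. Let $E$ contain the rules $u(x)\to v(x)$
and $v(x)\to u(x)$ for every defining relation $u=v$. For words $s,t$ let
$R_{s,t}$ be $E$ together with a constant $e$, a ternary symbol $k$ and the
rules
\[
  k(s(e),x,y)\to x,\qquad k(t(e),x,y)\to y .
\]
If $s=t$ in the semigroup, then $x\conv y$ in $R_{s,t}$. In that case $R_{s,t}$
has no direct definition in a consistent system.

If $s\neq t$ in the semigroup, then $R_{s,t}$ is confluent. To see this, let $O$
consist of the rules $k(w(e),x,y)\to x$ for all words $w$ equal to $s$ in the
semigroup, and $k(w(e),x,y)\to y$ for all $w$ equal to $t$. This possibly
infinite system is orthogonal, and $E\cup O$ has the same relation $\red$ as
$R_{s,t}$. The relation $\to_E$ is symmetric, hence confluent. An $E$-step in
the first argument of an $O$-redex leaves an $O$-redex with the same contractum.
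Any other $E$-step does not overlap the $O$-redex, and all rules are linear. So
every peak $N\leftarrow_EM\to_OM'$ is joinable as $N\to_ON'\leftarrow_E^{=}M'$,
and (F4) applies.

Now let $U$ be consistent and universal for the confluent TRSs. Then $s\neq t$
holds in the semigroup if and only if $R_{s,t}$ has a direct definition in $U$.
The latter is recursively enumerable, as it is witnessed by finitely many terms
and reductions. Equality in the semigroup is recursively enumerable too, so the
word problem would be decidable.
\end{proof}

\subsection{Arbitrary Systems}

A host for all TRSs is inconsistent, so definitions of consistent systems in it
cannot reflect conversion. They can still reflect reduction. The translation of
Section~\ref{sec:universal} is of no use here: without confluence, two copies of
an argument may answer tests in contradictory ways. Instead we take a single
copy of the redex apart, by reversible instructions.

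\begin{defi}
We write lists with `$:$' and a constant $0$. An \emph{instruction} transforms a
pair of stacks. The \emph{reading} instructions are
\[
\begin{array}{l@{\quad}r@{\ \mapsto\ }l@{\qquad}l@{\quad}r@{\ \mapsto\ }l}
\s{open}&(\s{call}(p,x):u,\,v)&(x:u,\,v)&
\s{swap}&(x:y:u,\,v)&(y:x:u,\,v)\\
\s{split}&((x:y):u,\,v)&(x:y:u,\,v)&
\s{move}&(x:u,\,v)&(u,\,x:v)\\
\s{pop}&(0:u,\,v)&(u,\,v)&
\s{back}&(u,\,x:v)&(x:u,\,v)\\
\s{merge}&(x:x:u,\,v)&(x:u,\,v).
\end{array}
\]
The \emph{writing} instructions are their seven converses and $\s{drop}$, which
is $(x:u,v)\mapsto(u,v)$. There is one more instruction, $\s{fire}$, which is
$(u,v)\mapsto(u,v)$. The TRS $U_\forall$ has a constant for each instruction,
and the rules
\begin{align*}
  \s{call}(p,x)&\to\s{pick}(p,p,\s{call}(p,x)),\\
  \s{pick}(p,c:q,x)&\to\s{pick}(p,q,x),\\
  \s{pick}(p,c:q,x)&\to\s{run}(p,c,c,x:0,0),\\
  \s{run}(p,c,\iota:k,L,K)&\to\s{run}(p,c,k,L',K')
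     &&\text{for each instruction }\iota\colon(L,K)\mapsto(L',K'),\\
  \s{run}(p,c,0,x:0,0)&\to x .
\end{align*}
\end{defi}

\begin{thm}\label{thm:all}
Every TRS has a direct definition in $U_\forall$ that reflects reduction.
\end{thm}
\begin{proof}
Give the symbols $f$ of $R$ distinct tags $n_f$ built from $0$ and `$:$', and
put
\[
  f^*(x_1,\dots,x_n)\equiv\s{call}(P,\ n_f:x_1:\dots:x_n:0),
\]
where the closed normal form $P$ is specified below. Instructions are always
executed with $p=P$. Then each instruction is a partial function on pairs of
stacks, and the reading instructions are injective.

Let $t$ be a term of $R$, and let $y_1,\dots,y_n$ list its variables without
repetition. Some sequence of reading instructions transforms $(t^*:0,\,0)$ into
$(y_1:\dots:y_n:0,\,0)$. Namely, dismantle the top entry repeatedly, moving
variables to the second stack, and then permute the variables and merge equal
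ones. This sequence does not depend on the choice of $P$.

The \emph{code} of a rule $l\to r$ is the following list. It starts with such a
sequence for $l$, where the variables that are absent from $r$ are listed first.
Then come $\s{fire}$, one $\s{drop}$ for each absent variable, and the converse
of such a sequence for $r$, with the remaining variables in the same order. Let
$P$ be the list of the codes of all rules. Picking and running the code of
$l\to r$ gives $l^*\red r^*$.

For reflection we define inductively when a term \emph{represents} a term of
$R$. Here $c$ ranges over the codes in $P$, and $k$ is a suffix of $c$.
\begin{enumerate}
\item A variable represents itself. If $M_i$ represents $s_i$ for all $i$, then
      $f^*(\vec M)$ represents $f(\vec s)$.
\item If $M$ represents $s$, then so does $\s{pick}(P,q,M)$, for every suffix
      $q$ of $P$.
\item Let $k$ contain $\s{fire}$. If $M$ represents $s$, and the part of $c$
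      before $k$ transforms $(M:0,\,0)$ into $(L,K)$, then
      $\s{run}(P,c,k,L,K)$ represents $s$.
\item Let $k$ not contain $\s{fire}$. If $M$ represents $s$, and $k$ transforms
      $(L,K)$ into $(M:0,\,0)$, then $\s{run}(P,c,k,L,K)$ represents $s$.
\end{enumerate}
In (3) the term $M$ is determined by injectivity, and in (4) by executing $k$.
So a term represents at most one term, and $t^*$ represents $t$. Let $\para$
denote the contraction of a set of disjoint redexes. It suffices to prove:
\begin{quote}
if $N$ represents $s$ and $N\para N'$, then $N'$ represents a reduct of $s$.
\end{quote}
We use induction on the derivation showing that $N$ represents $s$.

First suppose that the root of $N$ is not contracted. Cases (1) and (2) follow
directly from the induction hypothesis. In cases (3) and (4) the step has the
form $(L,K)\para(L',K')$. The right sides of reading instructions are linear and
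contain no symbols other than `$:$' and $0$. A parallel step from an instance of
such a right side thus takes place in the terms substituted for its variables,
and it induces a parallel step between the corresponding instances of the left
side. In case (3), going backwards through the instructions gives $M\para M'$,
where $M'$ is related to $(L',K')$ as $M$ is to $(L,K)$. The left sides of
writing instructions have the same shape, so in case (4) we obtain such an $M'$
by going forwards. In both cases the induction hypothesis applies to
$M\para M'$.

Now suppose that the root is contracted. Unless the step executes $\s{fire}$,
the definition shows at once that $N'$ represents $s$ as well. Let it execute
$\s{fire}$ in the code of $l\to r$. Each instruction changes the heights of the
stacks by fixed amounts, so $(L,K)$ has the form $(N_1:\dots:N_n:0,\,0)$.
Undoing the reading instructions shows that the term $M$ in (3) is
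$l^*[\vec y:=\vec N]$. A term with root $\s{call}$ can only represent by clause
(1). Hence each $N_i$ represents a unique term $s_i$, and
$s\equiv l[\vec y:=\vec s]$. The rest of the code produces
$r^*[\vec y:=\vec N]$. By (1) and (4), $N'$ represents $r[\vec y:=\vec s]$,
which is a reduct of $s$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Universal systems for direct definability exist, but for the orthogonal systems
they must be sought outside the class. For constructor systems, Berry's function
makes up for the sequentiality of the $\lambda$-calculus. Once defined symbols
may occur inside patterns, no finite set of orthogonal rules is enough, while
parallel conjunction is. We have left the following questions open.
\begin{enumerate}
\item The proof of Theorem~\ref{thm:none} uses rules whose right-hand side is a
      variable. Does some finite orthogonal system faithfully define all
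      orthogonal TRSs without such rules?
\item Do the weakly orthogonal TRSs have a confluent universal system, or even a
      weakly orthogonal one? The argument of Theorem~\ref{thm:confluent} does
      not apply, because weak orthogonality is decidable.
\item The only binder in our hosts is $\lambda$, and the only rule that inspects
      it is $\beta$. Does Theorem~\ref{thm:none} hold for all finite orthogonal
      Combinatory Reduction Systems, including those whose rules test for the
      absence of a bound variable?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Bar} H.P. Barendregt.
\emph{The Lambda Calculus. Its Syntax and Semantics}.
North-Holland, revised edition, 1984.

\bibitem{BB} A. Berarducci and C. B\"ohm.
A self-interpreter of lambda calculus having a normal form.
In \emph{Computer Science Logic (CSL 1992)}, LNCS 702. Springer, 1993.

\bibitem{Ber} G. Berry.
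Stable models of typed $\lambda$-calculi.
In \emph{ICALP 1978}, LNCS 62. Springer, 1978.

\bibitem{BKOV} S. Byun, R. Kennaway, V. van Oostrom and F.-J. de Vries.
Separability and translatability of sequential term rewrite systems into the
lambda calculus. Manuscript.

\bibitem{DJK} N. Dershowitz, J.-P. Jouannaud and J.W. Klop.
Open problems in rewriting.
In \emph{Rewriting Techniques and Applications (RTA 1991)}, LNCS 488.
Springer, 1991.

\bibitem{HL} G. Huet and J.-J. L\'evy.
Computations in orthogonal rewriting systems, I and II.
In \emph{Computational Logic: Essays in Honor of Alan Robinson}.
MIT Press, 1991.

\bibitem{Klo} J.W. Klop.
\emph{Combinatory Reduction Systems}.
Mathematical Centre Tracts 127, Amsterdam, 1980.

\bibitem{Mel} P.-A. Melli\`es.
A stability theorem in rewriting theory.
In \emph{Logic in Computer Science (LICS 1998)}. IEEE, 1998.

\bibitem{Mid} A. Middeldorp.
Call by need computations to root-stable form.
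In \emph{Principles of Programming Languages (POPL 1997)}. ACM, 1997.

\bibitem{OD} M.J. O'Donnell.
\emph{Equational Logic as a Programming Language}. MIT Press, 1985.

\bibitem{OR} V. van Oostrom and F. van Raamsdonk.
Weak orthogonality implies confluence: the higher-order case.
In \emph{Logical Foundations of Computer Science (LFCS 1994)}, LNCS 813.
Springer, 1994.

\bibitem{Pig} D. Pigozzi.
Universal equational theories and varieties of algebras.
\emph{Annals of Mathematical Logic}, 17, 1979.

\bibitem{Plo} G.D. Plotkin.
LCF considered as a programming language.
\emph{Theoretical Computer Science}, 5:223--255, 1977.

\bibitem{Pos} E.L. Post.
Recursive unsolvability of a problem of Thue.
\emph{Journal of Symbolic Logic}, 12:1--11, 1947.

\bibitem{PP} R. Pucella and P. Panangaden.
On the expressive power of first-order boolean functions in PCF.
\emph{Theoretical Computer Science}, 266, 2001.

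\bibitem{Ter} Terese.
\emph{Term Rewriting Systems}. Cambridge University Press, 2003.

\bibitem{Tha} S.R. Thatte.
On the correspondence between two classes of reduction systems.
\emph{Information Processing Letters}, 20, 1985.

\end{thebibliography}

\end{document}
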